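\documentclass{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}

\providecommand{\e}{\varepsilon}
\providecommand{\R}{\mathbb{R}}
\providecommand{\SL}{\mathrm{SL}_2(\R)}

\title{Area types in the plane via upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McDonald proved that the area types of $(k+1)$-point configurations in a compact set $E\subset\R^2$ form a set of positive measure when $\dim E>2-\frac{1}{2k}$. We give a short proof by averaging over upper triangular matrices. Apart from Frostman's lemma, its only tools are Plancherel's theorem and the Cauchy--Schwarz inequality. The same argument gives the threshold $2-\frac{1}{k+1}$ conjectured by McDonald.
\end{abstract}

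\section{Introduction}

Falconer \cite{Falconer} showed that the distances between points of a compact set $E\subset\R^d$ fill a set of positive Lebesgue measure once the Hausdorff dimension $\dim E$ exceeds $\frac{d+1}{2}$. Many later results replace pairs of points by larger configurations. Greenleaf, Iosevich, Liu, and Palsson \cite{GILP} treated congruence and similarity classes of simplices by regarding them as orbits of a group. Chatzikonstantinou, Iosevich, Mkrtchyan, and Pakianathan \cite{CIMP} extended this method to congruence classes with any number of points, and Liu \cite{Liu} applied it to other groups, including $\SL$ acting on pairs of points.

McDonald \cite{McDonald} studied the action of $\SL$ on configurations of arbitrary size. The invariants of this action are the signed areas $x\wedge y=x_1y_2-x_2y_1$.

\begin{dfn}
The \textbf{area type} of $x=(x^1,\dots,x^{k+1})\in(\R^2)^{k+1}$ is $(x^i\wedge x^j)_{1\leq i<j\leq k+1}$. For $E\subset\R^2$, we write $\mathcal{A}_k(E)$ for the set of area types of elements of $E^{k+1}$.
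\end{dfn}

Area types depend on $2k-1$ parameters, and they are measured by the Lebesgue measure $\mathcal{L}_{2k-1}$ in coordinates that we recall in Section 2. The main theorem of \cite{McDonald} states that $\mathcal{L}_{2k-1}(\mathcal{A}_k(E))>0$ whenever $E$ is compact and $\dim E>2-\frac{1}{2k}$. Its proof converts an $L^2$ norm on the space of area types into a Haar integral, makes a Littlewood--Paley decomposition, and estimates the pieces using non-stationary phase and Sobolev bounds for generalized Radon transforms. Galo and McDonald \cite{GM} carried this method to higher dimensions, with the same threshold in the plane. For related results on areas of triangles with all three vertices in $E$, see \cite{SY,BFOPR}.

We prove the following theorem without any of this machinery.

\begin{thm}
\label{main}
If $k\geq 1$ and $E\subset\R^2$ is compact with $\dim E>2-\frac{1}{k+1}$, then $\mathcal{L}_{2k-1}(\mathcal{A}_k(E))>0$.
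\end{thm}

Since $k+1\leq 2k$, this contains McDonald's theorem, and it is stronger for $k\geq 2$. The threshold $2-\frac{1}{k+1}$ was conjectured in the introduction of \cite{McDonald}, and we know of no earlier proof of it. The examples in that paper show that the threshold cannot be lower than $2-\frac{4}{2k+1}$. We do not address the remaining gap.

Several ideas below are borrowed. The coordinates in Section 2 are McDonald's. Singling out the largest frequency and gaining decay from an average over dilations are both features of the treatment of similar simplices in \cite{GILP}. Averaging a measure over a family of maps, to show that a union of images has positive measure, is a standard device; see for instance \cite{Packing}. The average over rotations in Lemma \ref{rotate} is familiar from proofs of Marstrand's projection and slicing theorems \cite{Mattila}, and the computation in Lemma \ref{key} is related to the orthogonality relations for the $ax+b$ group \cite{GrM}. The simplification comes from using only upper triangular matrices, whose action is explicit after a Fourier transform in one coordinate.

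\section{The group action and coordinates for area types}

Call a configuration $x$ \textbf{non-degenerate} if $x^1\wedge x^2\neq 0$. In that case, let $h_x\in\SL$ be the matrix sending $x^1$ to $(1,0)$ and $x^2$ to $(0,x^1\wedge x^2)$, and put
\[
A(x)=(x^1\wedge x^2,\ h_xx^3,\dots,h_xx^{k+1})\in\R^{2k-1}.
\]
Matrices of determinant one preserve $\wedge$, so $x$ and $h_xx$ have the same area type, and
\[
h_xx^j=\left(\frac{x^j\wedge x^2}{x^1\wedge x^2},\ x^1\wedge x^j\right).
\]
Thus $A(x)$ and the area type of $x$ determine each other. In particular, $A(gx)=A(x)$ for $g\in\SL$, where $g$ acts on each point of $x$. For a set $S$ of configurations, let $A(S)$ denote the image of its non-degenerate elements. Following \cite{McDonald}, we define $\mathcal{L}_{2k-1}(\mathcal{A}_k(E))$ to be the Lebesgue measure of $A(E^{k+1})$.

The next lemma lets us work with configurations instead of area types. From now on we write $x^j=(u_j,v_j)$.

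\begin{lem}
\label{fubini}
If $S\subset(\R^2)^{k+1}$ is compact and $\mathcal{L}_{2k+2}(S)>0$, then $\mathcal{L}_{2k-1}(A(S))>0$.
\end{lem}

\begin{proof}
By Fubini's theorem we can fix $u_1\neq 0$, $v_1$ and $u_2$ so that the corresponding slice $S'$ of $S$, in the variables $(v_2,x^3,\dots,x^{k+1})$, has positive measure. On this slice, the first coordinate $u_1v_2-v_1u_2$ of $A$ is an affine function of $v_2$ with slope $u_1$. For each $v_2$ at which it is nonzero, $A$ acts on $x^3,\dots,x^{k+1}$ by a fixed matrix of determinant one. Hence $\mathcal{L}_{2k-1}(A(S'))=|u_1|\,\mathcal{L}_{2k-1}(S')>0$.
\end{proof}

\section{Proofs}

\subsection{Outline and choice of direction}

Let $n=k+1\geq 2$. We will use the matrices $g_{a,t}\in\SL$ given by
\[
g_{a,t}(u,v)=\left(\frac{u+tv}{a},\ av\right),\qquad 1\leq a\leq 2,\quad 0\leq t\leq 1.
\]
The plan is to show that these matrices move a positive measure set of configurations into $E^n$, and then to apply Lemma \ref{fubini}. The measure of that set will be bounded below in terms of the directional energy
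\[
J(\mu)=\iint|\widehat{\mu}(\xi,\eta)|^2\,|\xi|^{-1/n}\,d\xi\,d\eta
\]
of a measure $\mu$ on $E$. Here $\widehat\mu(\zeta)=\int e^{-2\pi i x\cdot\zeta}\,d\mu(x)$, and $\zeta=(\xi,\eta)\in\R^2$.

We quote one fact, the Fourier form of Frostman's lemma \cite[Theorems 2.8 and 3.10]{Mattila}: a compact planar set of dimension greater than $2-\frac1n$ supports a probability measure $\mu$ with
\begin{equation}
\label{frostman}
\int_{\R^2}|\widehat{\mu}(\zeta)|^2\,|\zeta|^{-1/n}\,d\zeta<\infty.
\end{equation}

\begin{lem}
\label{rotate}
Let $E\subset\R^2$ be compact with $\dim E>2-\frac1n$. After a rotation and a dilation about the origin, there is a probability measure $\mu$ with support contained in $E\cap\{v>1\}$ and $J(\mu)<\infty$.
\end{lem}

\begin{proof}
Countably many closed discs that miss the origin cover $E\setminus\{0\}$, so one of them, $D$, satisfies $\dim(E\cap D)>2-\frac1n$. Rotate and dilate so that $D\subset\{v>1\}$, and take $\mu$ on $E\cap D$ satisfying \eqref{frostman}. If $\mu_\theta$ is the rotation of $\mu$ by the angle $\theta$, then
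\[
\int_0^{2\pi}J(\mu_\theta)\,d\theta=\int_0^{2\pi}|\cos\theta|^{-1/n}\,d\theta\int_{\R^2}|\widehat{\mu}(\zeta)|^2\,|\zeta|^{-1/n}\,d\zeta<\infty,
\]
because $\frac1n<1$. So $J(\mu_\theta)<\infty$ for almost every $\theta$. Choose such a $\theta$ small enough that the rotated disc still lies in $\{v>1\}$.
\end{proof}

\subsection{Proof of the main theorem}

The theorem rests on the following inequality, which is proved in the next subsection.

\begin{lem}
\label{key}
Let $f$ be a smooth function with compact support in $\{v\geq 1\}$, and define
\[
F(x)=\int_1^2\!\!\int_0^1\prod_{j=1}^n f(g_{a,t}x^j)\,dt\,da,\qquad x\in(\R^2)^n.
\]
Then $\|F\|_{L^2}^2\leq 8n\,J(f)^n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Rotating $E$ does not change $A(E^n)$, and dilating $E$ changes it by an invertible linear map. By Lemma \ref{rotate}, and after passing to a subset, we may therefore assume that $E\subset\{v>1\}$ is the support of a probability measure $\mu$ with $J(\mu)<\infty$. For $\e\geq0$, let $E_\e$ be the closed $\e$-neighborhood of $E$, and let
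\[
S_\e=\{x\in(\R^2)^n:\ g_{a,t}x\in (E_\e)^n\text{ for some }(a,t)\in[1,2]\times[0,1]\}.
\]
Since $E$ and the parameter rectangle are compact, the sets $S_\e$ are compact and decrease to $S_0$ as $\e\to0$.

Let $f=\mu*\varphi_\e$, where $\varphi_\e\geq0$ is smooth, has integral one, and is supported in the disc of radius $\e$ about the origin. For small $\e>0$, the function $f$ is supported in $E_\e\subset\{v\geq1\}$, and $J(f)\leq J(\mu)$ because $|\widehat{\varphi_\e}|\leq1$. The function $F$ of Lemma \ref{key} vanishes outside $S_\e$, and it has integral one because each $g_{a,t}$ preserves area. By Cauchy--Schwarz,
\[
1=\left(\int_{S_\e}F\right)^2\leq\mathcal{L}_{2n}(S_\e)\,\|F\|_{L^2}^2\leq 8n\,J(\mu)^n\,\mathcal{L}_{2n}(S_\e).
\]
Letting $\e\to0$ gives $\mathcal{L}_{2n}(S_0)>0$. Since $A$ is invariant under $\SL$, we have $A(S_0)\subset A(E^n)$, and Lemma \ref{fubini} finishes the proof.
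\end{proof}

\subsection{Proof of Lemma \ref{key}}

Let $\widetilde f(\xi,v)=\int f(u,v)e^{-2\pi iu\xi}\,du$ be the Fourier transform of $f$ in the first variable. It vanishes for $v<1$, and Plancherel's theorem in $v$ gives
\begin{equation}
\label{J}
J(f)=\iint|\widetilde f(\xi,v)|^2\,|\xi|^{-1/n}\,d\xi\,dv.
\end{equation}
The same transform takes $f\circ g_{a,t}$ to $e^{2\pi it\xi v}\,a\widetilde f(a\xi,av)$. Writing $z^j=(\xi_j,v_j)$, the Fourier transform of $F$ in $u_1,\dots,u_n$ is therefore
\[
\widetilde F(z)=m\Big(\sum_{j=1}^n\xi_jv_j\Big)\int_1^2\prod_{j=1}^n a\widetilde f(az^j)\,da,\qquad\text{where }\ m(r)=\int_0^1e^{2\pi itr}\,dt.
\]
By Plancherel, $\|F\|_{L^2}=\|\widetilde F\|_{L^2}$ and $\int_\R|m|^2=1$.

Since $\widetilde F$ is symmetric in $z^1,\dots,z^n$, its squared norm is $n$ times the integral of $|\widetilde F|^2$ over the region where $|\xi_j|\leq|\xi_1|$ for all $j$. On this region we use Cauchy--Schwarz to separate the first factor from the others:
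\[
\bigg|\int_1^2\prod_{j=1}^n a\widetilde f(az^j)\,da\bigg|^2\leq\int_1^2a^2|\widetilde f(az^1)|^2\,da\ \int_1^2\prod_{j=2}^n b^2|\widetilde f(bz^j)|^2\,db.
\]
For fixed $a$ and $b$, replace $z^1$ by $z^1/a$, and replace $z^j$ by $z^j/b$ for $j\geq2$. The Jacobian cancels the factors $a^2$ and $b^2$, and the new region of integration is contained in $\Omega=\{z:|\xi_j|\leq2|\xi_1|\text{ for all }j\}$. Hence
\[
\|F\|_{L^2}^2\leq n\int_\Omega\ \prod_{j=1}^n|\widetilde f(z^j)|^2\left(\int_1^2\!\!\int_1^2\Big|m\Big(\frac{\xi_1v_1}{a^2}+\frac{1}{b^2}\sum_{j=2}^n\xi_jv_j\Big)\Big|^2\,da\,db\right)dz.
\]
Only $v_1\geq1$ contributes, and we may discard the null set where some $\xi_j$ vanishes. The argument of $m$ is then a monotone function of $a$ whose derivative has absolute value $2|\xi_1|v_1/a^3\geq|\xi_1|/4$. Taking this argument as the new variable of integration, we see that for $z\in\Omega$ the double integral in parentheses is at most
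\[
\frac{4}{|\xi_1|}\int_\R|m|^2=\frac{4}{|\xi_1|}\leq8\prod_{j=1}^n|\xi_j|^{-1/n}.
\]
Insert this bound and enlarge $\Omega$ to $\R^{2n}$. The integral splits into $n$ copies of \eqref{J}, so $\|F\|_{L^2}^2\leq8n\,J(f)^n$. \qed

\end{document}
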